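\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{condition}[definition]{Condition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Der}{\textnormal{Der}}
\newcommand{\Act}{\textnormal{Act}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\title{Automorphism towers in action representable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in an action representable semi-abelian variety the transfinite
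sequence $X\to[X]\to[[X]]\to\cdots$ of split extension classifiers always
reaches a strong-complete object. The same holds in every locally presentable
action representable semi-abelian category with exact filtered colimits. For
groups this gives the automorphism tower theorems of Thomas and Hamkins. The
main step is to show that every locally presentable action representable
semi-abelian category has normalizers, a property which has so far been imposed
as a separate hypothesis. It follows that action representability passes to
functor categories and to categories of sheaves. We also construct an action
representable variety with countably many operations in which a four-element
algebra with trivial center has a tower of height $\omega_1$.
\end{abstract}

\section{Introduction}
A group $G$ is complete when the conjugation homomorphism $c_G:G\to\Aut(G)$ is
an isomorphism. The classical way to obtain a complete group from a given one is
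to apply $\Aut$ repeatedly, taking direct limits at limit ordinals. There are
three basic theorems about this \emph{automorphism tower}. It reaches a complete
group:
\begin{enumerate}
\item after finitely many steps, if $G$ is finite with trivial center
(H.~Wielandt \cite{Wielandt});
\item after fewer than $(2^{|G|})^+$ steps, if $G$ is infinite with trivial
center (S.~Thomas \cite{Thomas1,Thomas2}, the strict inequality being due also
to U.~Felgner);
\item after some ordinal number of steps, for arbitrary $G$ (J.~D.~Hamkins
\cite{Hamkins}).
\end{enumerate}
E.~Schenkman \cite{Schenkman} proved the analogue of the first for finite
dimensional Lie algebras, and the arguments for the other two are known to carry
over to Lie algebras.

The tower can be formed in any cocomplete action representable category in the
sense of F.~Borceux, G.~Janelidze and G.~M.~Kelly \cite{BJKa,BJKb}, with the
split extension classifier $[X]$ in place of $\Aut(X)$. J.~R.~A.~Gray
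\cite{GrayComplete} showed that $c_X:X\to[X]$ is an isomorphism exactly when $X$
is \emph{strong-complete}, meaning that each protosplit monomorphism with domain
$X$ has a unique retraction. He also determined when the tower of an object with
trivial center stops at $[X]$. Our purpose is to decide whether the tower stops
at all.

The proofs for groups depend on the fact that the elements normalizing a
subgroup form a subgroup. The categorical counterpart of this fact, the
existence of normalizers, has been treated as an axiom additional to action
representability. It appears in \cite{BJKb} in the form of \emph{normality of
unions}. In \cite{Gray14,Gray17,Gray26} it is shown to be exactly what is needed
for the category of morphisms $\C^\two$ to be action representable, and it is a
hypothesis in \cite{GranGray}. We show that for locally presentable categories
it is automatic. Our main results are the following.
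\begin{enumerate}[(i)]
\item Every locally presentable action representable semi-abelian category has
normalizers (Theorem \ref{theorem:normalizers}).
\item If, in addition, filtered colimits commute with finite limits, then the
tower of every object reaches a strong-complete object (Theorem
\ref{theorem:tower}). For objects with trivial center there is an explicit bound
(Theorem \ref{theorem:bound}), which in a variety is the bound of Thomas.
\item For each infinite cardinal $\kappa$ there is an action representable
semi-abelian variety with $\kappa$ operations, and a four-element algebra in it
with trivial center, whose tower has height exactly $\kappa^+$ (Theorem
\ref{theorem:tall}).
\end{enumerate}
Thus the second and third of the classical theorems follow from action
representability alone in every semi-abelian variety, while the first does not.
Result (ii) applies, for instance, to the actor towers of crossed modules
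\cite{Norrie}, to cocommutative Hopf algebras, and to sheaves of groups or of
Lie algebras. From (i) we also obtain that action representability is inherited
by functor categories and by categories of sheaves, and we remove the extra
hypothesis from its characterization by amalgamation (Corollaries
\ref{corollary:functors}--\ref{corollary:amalgamation}).

Several ideas are adapted from group theory. Proposition
\ref{proposition:centralizer} is a categorical form of a lemma used by Wielandt
and Thomas. The counting in Theorem \ref{theorem:bound} follows I.~Kaplan and
S.~Shelah \cite{KaplanShelah}, who determine an element of the tower by the
equations it satisfies over the bottom group. The passage to objects with
non-trivial center is Hamkins's argument. In (iii) the tower climbs a
transfinite series of submodules, as it does for the groups of cardinality
$\kappa$ and height $\kappa^+$ found recently by Y.~Halevi and I.~Kaplan
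\cite{HaleviKaplan}. Hamkins asked in \cite{Hamkins} whether a finite group can
have an uncountable tower. Result (iii) answers the corresponding question for
varieties with countably many operations; we do not settle it for groups.

\section{Preliminaries}
In this section we fix notation and collect elementary facts about actions.

Throughout, $\C$ is a semi-abelian category \cite{JMT}. We use the following
facts freely (see \cite{BB}). A morphism with zero kernel is a monomorphism, and
a regular epimorphism is the cokernel of its kernel. The image of a normal
subobject under a regular epimorphism is normal. The kernel and the section of a
split extension are jointly strongly epimorphic. A morphism of split extensions
which is an isomorphism on kernels is a pullback; in particular the split short
five lemma holds.

Morphisms $u:U\to Y$ and $s:S\to Y$ \emph{commute} if there is a morphism
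$\varphi:U\times S\to Y$, their cooperator, with $\varphi\langle1,0\rangle=u$
and $\varphi\langle0,1\rangle=s$. Composition with a monomorphism preserves and
reflects this relation, and two normal subobjects with zero intersection
commute. The \emph{centralizer} of a subobject is the largest subobject
commuting with it, and the \emph{center} of $Y$ is the centralizer of $Y$
itself. The \emph{normalizer} of a subobject $S\leq Y$ is the largest subobject
of $Y$ which contains $S$ as a normal subobject. We say that $\C$ has
normalizers if these always exist.

An \emph{action} of $B$ on $X$ is an isomorphism class of split extensions of
$B$ with kernel $X$, and $\Act(B,X)$ is the set of these. An action is
\emph{restricted} along a morphism $B'\to B$ by pulling back. The category $\C$
is \emph{action representable} if for each $X$ there is an object $[X]$ with
$\Act(-,X)\cong\hom(-,[X])$. When $B$ acts on $X$ and $X'$, a morphism $X\to X'$
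is \emph{equivariant} if it extends to a morphism of split extensions which is
the identity on $B$; the extension is then unique. A subobject of $X$ is
\emph{invariant} if it has an action for which its inclusion is equivariant.

A locally presentable category is complete, cocomplete and well-powered, and
every functor $\C^{\mathrm{op}}\to\mathbf{Set}$ sending colimits to limits is
representable. For some regular cardinal $\lambda$ it is locally
$\lambda$-presentable: it then has a strong generator of $\lambda$-presentable
objects, and $\lambda$-filtered colimits commute with finite limits \cite{AR}.
For a variety one can take $\lambda=\omega$.

\begin{lemma}\label{lemma:actions}
Let $B$ be an object of $\C$.
\begin{enumerate}[(i)]
\item The limit of a diagram of actions of $B$ and equivariant morphisms has an
action for which a morphism into it is equivariant if and only if its composites
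with the projections are. This action is compatible with restriction.
\item An invariant subobject has only one action making its inclusion
equivariant.
\item A morphism $f:X\to X'$ is equivariant if and only if its graph is an
invariant subobject of $X\times X'$.
\item If $\C$ is locally $\lambda$-presentable, then the colimit of a chain of
length $\lambda$ of invariant subobjects of $X$ is an invariant subobject of
$X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel functor on the category of split epimorphisms over $B$ preserves
limits, and so do the pullback functors. This gives (i). Given two actions as in
(ii), form the pullback of the two morphisms of split extensions. Both
projections are isomorphisms on kernels, and hence are isomorphisms. In (iii),
if $f$ is equivariant then so is $\langle1,f\rangle$. Conversely, if the graph
is invariant, then its projection to $X$ is an equivariant isomorphism and its
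projection to $X'$ is equivariant, so $f$ is equivariant. In (iv), the
inclusions in the chain are equivariant by (i) and (ii). We therefore have a
chain of split extensions of $B$ mapping to the given one, and its colimit
commutes with taking kernels and kernel pairs.
\end{proof}

Each object $Y$ acts on itself by \emph{conjugation}, through the split
extension $\pi_1:Y\times Y\to Y$ with kernel $\langle0,1\rangle$ and section
$\langle1,1\rangle$. A morphism $g:B\to Y$ therefore gives an action of $B$ on
$Y$, represented by $B\times Y$ with section $\langle1,g\rangle$.

\begin{lemma}\label{lemma:invariant}
A subobject $S\leq Y$ is invariant for the action given by $g:B\to Y$ if and
only if $S$ is normal in $S\vee g(B)$.
\end{lemma}
\begin{proof}
If $S$ is invariant, then it is the kernel of a split extension
$Q\leq B\times Y$ with section $\langle1,g\rangle$. The image of $Q$ in $Y$ is
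$S\vee g(B)$, and the image of $S$ is normal in it. Conversely, if $S$ is the
kernel of $q:S\vee g(B)\to W$, then the pullback of $q$ along $qg$ is such a
split extension $Q$.
\end{proof}

In particular $N$ acts on each of its normal subobjects $S$, through the kernel
pair of $N\to N/S$. If $S$ is the kernel of a split extension $N$ of $B$, then
restricting this action along the section returns that split extension. When
$\C$ is action representable we write $c_{N,S}:N\to[S]$ for the corresponding
morphism, and $c_N=c_{N,N}$. The next lemma is well known (see \cite{BJ}).

\begin{lemma}\label{lemma:conjugation}
Let $\C$ be action representable and let $S$ be a normal subobject of $N$.
\begin{enumerate}[(i)]
\item A morphism $u:U\to N$ commutes with $S$ if and only if $c_{N,S}u=0$.
\item If $S$ is also a normal subobject of $M$, and $f:M\to N$ restricts to the
identity on $S$, then $c_{N,S}f=c_{M,S}$.
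\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:N\to N/S$ be the quotient. The morphism $c_{N,S}u$ classifies the
pullback $Q$ of $q$ along $qu$, with section $\langle1,u\rangle$. It is zero
exactly when there is a morphism of split extensions $U\times S\to Q$ which is
the identity on $S$ and on $U$. These are the morphisms
$\langle\pi_1,\varphi\rangle$ with $\varphi$ a cooperator, which proves (i). In
(ii), $f\times f$ restricts to a morphism between the two kernel pairs. This is
a morphism of split extensions over $f$ which is the identity on $S$, and so it
is a pullback.
\end{proof}

In particular the kernel of $c_X$ is the center of $X$. We need two results of
\cite{GrayComplete} (Proposition 3.6 and Theorem 4.25). If $X$ has trivial
center, then $c_X$ is a normal monomorphism with trivial centralizer. An object
$X$ is strong-complete if and only if $c_X$ is an isomorphism.

\section{Normalizers}
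Action representability says that an action of a coproduct is determined by its
restrictions to the summands. It does not say that this determination is
compatible with morphisms, and that is what we prove here. The idea is to encode
a subobject $S\leq X$ by an object $P$ which is accessible through product
decompositions alone. In a variety, $P$ is the algebra of those sequences in $X$
which have almost all of their terms in $S$.

\begin{proposition}\label{proposition:colimit}
Let $\C$ be locally presentable and action representable, and let $B$ be the
colimit of a small diagram $(B_j)$. Suppose $B$ acts on $X$ and $X'$.
\begin{enumerate}[(i)]
\item If a subobject $S\leq X$ is invariant for each $B_j$, then it is invariant
for $B$.
\item If a morphism $X\to X'$ is equivariant for each $B_j$, then it is
equivariant for $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:actions} (iii) it suffices to prove (i). Choose $\lambda$
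such that $\C$ is locally $\lambda$-presentable, and give the power $X^\lambda$
the product action of $B$. For $\alpha<\lambda$ put
\[
P_\alpha=\prod_{i<\alpha}X\times\prod_{\alpha\leq i<\lambda}S\ \leq\ X^\lambda,
\]
and let $P$ be the colimit of this chain. By Lemma \ref{lemma:actions} (i) and
(iv), $P$ is a subobject of $X^\lambda$ invariant for each $B_j$. By Lemma
\ref{lemma:actions} (ii), the resulting actions of the $B_j$ on $P$ are
compatible with the morphisms of the diagram. They therefore form a cocone
$B_j\to[P]$, and there is a unique action of $B$ on $P$ restricting to them. We
will show that the inclusion $P\to X^\lambda$ is equivariant for this action.

Fix $i<\lambda$, and let $P'\leq X^{\lambda\setminus\{i\}}$ be constructed in
the same way as $P$, but omitting the $i$th factor. It too receives an action of
$B$, for which its inclusion is equivariant for each $B_j$. For $\alpha>i$ the
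$i$th factor of $P_\alpha$ is $X$. Since $X\times-$ preserves $\lambda$-filtered
colimits, we have
\[
P=X\times P'\quad\text{as subobjects of}\quad
X^\lambda=X\times X^{\lambda\setminus\{i\}}.
\]
Hence $B$ acts on $P$ in a second way, by the product of its given action on $X$
and its action on $P'$. For this second action the inclusion $P\to X^\lambda$ is
again equivariant for each $B_j$. By Lemma \ref{lemma:actions} (ii) the two
actions have the same restriction to each $B_j$, and so they are equal. The
$i$th projection $P\to X$ is equivariant for the second action, and hence for
the first. As $i$ was arbitrary, $P\to X^\lambda$ is equivariant for $B$.

The diagonal $X\to X^\lambda$ is also equivariant for $B$, so the inverse image
of $P$ under it is invariant for $B$. The inverse image of each $P_\alpha$ is
$S$, because $P_\alpha$ has at least one factor $S$. Since pullbacks commute
with $\lambda$-filtered colimits, the inverse image of $P$ is $S$.
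\end{proof}

\begin{theorem}\label{theorem:normalizers}
Every locally presentable action representable semi-abelian category has
normalizers.
\end{theorem}
\begin{proof}
Given $S\leq Y$, let $(N_j)$ be the set of all subobjects of $Y$ containing $S$
as a normal subobject, and let $g:B\to Y$ be the induced morphism from their
coproduct. Let $B$ act on $Y$ through $g$. By Lemma \ref{lemma:invariant}, $S$
is invariant for each $N_j$, and so by Proposition \ref{proposition:colimit} it
is invariant for $B$. By Lemma \ref{lemma:invariant} again, $S$ is normal in
$S\vee g(B)$, and this subobject contains every $N_j$.
\end{proof}

\begin{corollary}\label{corollary:functors}
If $\C$ is locally presentable and action representable, then so is
$\C^{\mathbb I}$ for each small category $\mathbb I$.
\end{corollary}
\begin{proof}
An action of $B$ on $X$ in $\C^{\mathbb I}$ is a family of actions of $B(i)$ on
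$X(i)$ such that, for each $u:i\to i'$, the morphism $X(u)$ is equivariant for
$B(i)$. Here $B(i)$ acts on $X(i')$ by restriction along $B(u)$. Suppose $B$ is
a colimit of objects $B_j$ with compatible actions on $X$. These determine
unique actions of $B(i)$ on $X(i)$, and each $X(u)$ is equivariant by
Proposition \ref{proposition:colimit} (ii). Thus $\Act(-,X)$ sends colimits to
limits. Since $\C^{\mathbb I}$ is locally presentable, this functor is
representable.
\end{proof}

In particular, the assumptions about generic split extensions in $\C^\two$ made
in Propositions 3.7 and 3.8 of \cite{GrayComplete} hold in every action
representable semi-abelian variety.

\begin{corollary}\label{corollary:sheaves}
If $\V$ is an action representable semi-abelian variety, then the category of
$\V$-algebras in any Grothendieck topos is action representable.
\end{corollary}
\begin{proof}
This category is a full reflective subcategory of some $\V^{\mathbb I}$, and the
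reflection $a$ preserves finite limits. Let $X$ be a sheaf, and let $A$ be a
split extension in $\V^{\mathbb I}$ of $B$ with kernel $X$. The unit $A\to aA$
is a morphism of split extensions which is an isomorphism on kernels, and hence
is a pullback of the unit $B\to aB$. It follows that $A$ is a sheaf whenever $B$
is, and that restriction $\Act(aB,X)\to\Act(B,X)$ is a bijection, with inverse
given by $a$. Therefore the object $[X]$ of $\V^{\mathbb I}$ is orthogonal to
all units, so it is a sheaf, and it represents the actions of sheaves on $X$.
\end{proof}

Following \cite{BJKb}, a monomorphism is \emph{protosplit} if it is the kernel
of a split epimorphism. Protosplit monomorphisms can be \emph{amalgamated} if
any two of them with the same domain can be completed to a commutative square of
monomorphisms. The relation between this property and action representability
is due to \cite{BJKb}. What is new below is that normalizers are necessary.

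\begin{corollary}\label{corollary:amalgamation}
Let $\C$ be locally presentable, with filtered colimits commuting with finite
limits. Then $\C$ is action representable if and only if it has normalizers and
its protosplit monomorphisms can be amalgamated.
\end{corollary}
\begin{proof}
Let $A_1$ and $A_2$ be split extensions of $B_1$ and $B_2$ with kernel $X$, and
put $B=B_1+B_2$. If $\C$ is action representable, then $A_1$ and $A_2$ are
pullbacks of one split extension of $B$ along the split monomorphisms
$B_j\to B$, and this amalgamates them. Normalizers exist by Theorem
\ref{theorem:normalizers}.

For the converse it suffices, by \cite{BJKb}, to show that
$\Act(B,X)\to\Act(B_1,X)\times\Act(B_2,X)$ is a bijection. The normalizer $N$ of
$X$ in an amalgam of $A_1$ and $A_2$ contains both of them. Restricting the
action of $N$ on $X$ along the morphism $B\to N$ induced by the sections proves
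surjectivity. Now suppose two actions of $B$ on $X$ agree on $B_1$ and $B_2$.
Let $Y$ be the split extension of $B$ with kernel $X\times X$ representing their
product. The diagonal of $X\times X$ is invariant for $B_1$ and $B_2$. By Lemma
\ref{lemma:invariant} its normalizer in $Y$ contains $B_1$ and $B_2$, and hence
$B$, so the diagonal is invariant for $B$. By Lemma \ref{lemma:actions} (iii)
the two actions are equal.
\end{proof}

\section{Towers}
In this section we assume:
\begin{condition}\label{condition:main}
The semi-abelian category $\C$ is action representable and locally presentable,
and in it filtered colimits commute with finite limits.
\end{condition}
This holds for each action representable semi-abelian variety and, by Corollary
\ref{corollary:sheaves}, for its algebras in each Grothendieck topos. It also
holds for cocommutative Hopf algebras over a field. These form a semi-abelian
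category \cite{GSV}, and they are the groups in the locally finitely presentable
cartesian closed category of cocommutative coalgebras, so their actions are
representable \cite{BJKa}.

\begin{definition}
The \emph{tower} of an object $X$ is the ordinal-indexed chain with $X_0=X$,
with $X_\alpha\to X_{\alpha+1}$ equal to $c_{X_\alpha}:X_\alpha\to[X_\alpha]$,
and with $X_\beta=\operatorname{colim}_{\alpha<\beta}X_\alpha$ for limit
ordinals $\beta$. We write $c_{\alpha,\beta}:X_\alpha\to X_\beta$ for its
morphisms. The tower \emph{terminates} if some $X_\alpha$ is strong-complete,
and the least such $\alpha$ is its \emph{height}.
\end{definition}

From its height onwards, all morphisms of a tower are isomorphisms.

\begin{lemma}\label{lemma:centralizer}
Let $N$ be the normalizer of $S\leq Y$. The kernel of $c_{N,S}$ is the
centralizer of $S$ in $Y$. In particular the centralizer is normal in $N$.
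\end{lemma}
\begin{proof}
If $U\leq Y$ commutes with $S$, then $U\vee S$ is the image of the cooperator
$U\times S\to Y$, and $S$ is normal in it. Hence $U\leq N$, and Lemma
\ref{lemma:conjugation} (i) applies.
\end{proof}

\begin{proposition}\label{proposition:centralizer}
Suppose $X$ has trivial center. For each ordinal $\beta$, the morphisms
$c_{\alpha,\beta}$ with $\alpha\leq\beta$ are monomorphisms, and $X$ has trivial
centralizer in $X_\beta$. Consequently $X_\beta$ has trivial center and is
normal in $X_{\beta+1}$.
\end{proposition}
\begin{proof}
The last sentence follows from the one before it, since a subobject commuting
with $X_\beta$ commutes with $X$. We use induction on $\beta$, the case
$\beta=0$ being the hypothesis.

Let $\beta$ be a limit ordinal. Since filtered colimits commute with finite
limits, each $c_{\alpha,\beta}$ is a monomorphism, and each subobject of
$X_\beta$ is the colimit of its intersections with the $X_\alpha$,
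$\alpha<\beta$. For the centralizer of $X$ all these intersections are zero.

Now suppose the claim holds up to $\beta$. Then $X_\beta$ is a normal subobject
of $Y=X_{\beta+1}$ with trivial centralizer. Let $Z$ be the centralizer of $X$
in $Y$, so that $Z\cap X_\beta=0$. We show by induction on $\alpha\leq\beta$
that $Z$ commutes with $X_\alpha$; the case $\alpha=\beta$ gives $Z=0$.

This is clear for $\alpha=0$. If $\alpha$ is a limit, then the centralizer of
$Z$ contains every earlier term of the tower, and hence contains $X_\alpha$.
Suppose finally that $Z$ commutes with $X_\alpha$, where $\alpha<\beta$. As
$X\leq X_\alpha$, the subobject $Z$ is the whole centralizer of $X_\alpha$ in
$Y$. By Lemma \ref{lemma:centralizer} it is normal in the normalizer $N$ of
$X_\alpha$ in $Y$. The subobject $X_\beta\cap N$ is also normal in $N$, and it
has zero intersection with $Z$. Therefore $Z$ commutes with $X_\beta\cap N$,
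which contains $X_{\alpha+1}$.
\end{proof}

\begin{proposition}\label{proposition:rigid}
Suppose $X$ has trivial center and $X\leq S\leq X_\beta$. The inclusion is the
only morphism $S\to X_\beta$ which restricts to the inclusion on $X$.
\end{proposition}
\begin{proof}
Let $f$ be such a morphism, and put $S_\alpha=S\cap X_\alpha$ for
$\alpha\leq\beta$. We show by induction that $f$ agrees with the inclusion on
$S_\alpha$. We have $S_0=X$, and at a limit ordinal $S_\alpha$ is the colimit of
the earlier terms.

Suppose that $f$ agrees with the inclusion on $S_\alpha$, where $\alpha<\beta$,
and let $N$ be the normalizer of $S_\alpha$ in $X_\beta$. The subobject
$S_\alpha$ is normal in $S_{\alpha+1}$, and so $S_\alpha=f(S_\alpha)$ is also
normal in $f(S_{\alpha+1})$. Hence both $f$ and the inclusion restrict to
morphisms $S_{\alpha+1}\to N$. By Lemma \ref{lemma:conjugation} (ii) these two
morphisms have the same composite with $c_{N,S_\alpha}$. The kernel of
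$c_{N,S_\alpha}$ commutes with $X$, and is therefore zero by Proposition
\ref{proposition:centralizer}. So $c_{N,S_\alpha}$ is a monomorphism, and the
two morphisms are equal.
\end{proof}

\begin{corollary}
If $X$ has trivial center and $\alpha<\beta$, then $X_{\alpha+1}$ is the
normalizer of $X_\alpha$ in $X_\beta$.
\end{corollary}
\begin{proof}
The normalizer $N$ contains $X_{\alpha+1}$. The morphism
$c_{N,X_\alpha}:N\to X_{\alpha+1}\leq X_\beta$ restricts to the inclusion on
$X_\alpha$, so it is the inclusion by Proposition \ref{proposition:rigid}. Hence
$N\leq X_{\alpha+1}$.
\end{proof}

Let us write $n(A)$ for the cardinality of the set of normal subobjects of $A$.

\begin{theorem}\label{theorem:bound}
Let $\C$ satisfy Condition \ref{condition:main} and let $X$ be an object with
trivial center.
\begin{enumerate}[(i)]
\item For each object $G$ and each ordinal $\beta$, a morphism $b:G\to X_\beta$
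is determined by the kernel of $[c_{0,\beta},b]:X+G\to X_\beta$.
\item If $\mathcal G$ is a strong generator of $\C$ and
$\theta=\sum_{G\in\mathcal G}n(X+G)$, then the tower of $X$ terminates, and its
height is less than $\theta^+$.
\item If $\C$ is a variety, and $\kappa$ is an infinite cardinal bounding both
$|X|$ and the number of operations, then $|X_\beta|\leq2^\kappa$ for all
$\beta$, and the height is less than $(2^\kappa)^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $b$ and $b'$ give the same kernel, and let $S$ be the image of
$[c_{0,\beta},b]$. Since $X+G\to S$ is the cokernel of that kernel, there is a
morphism $f:S\to X_\beta$ with $f[c_{0,\beta},b]=[c_{0,\beta},b']$. It restricts
to the inclusion on $X$, so by Proposition \ref{proposition:rigid} it is the
inclusion, and $b=b'$. This proves (i).

The sets $H_\alpha=\coprod_{G\in\mathcal G}\hom(G,X_\alpha)$ form an increasing
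chain, and by (i) each has at most $\theta$ elements. If $X_\alpha$ is not
strong-complete, then $X_\alpha\to X_{\alpha+1}$ is a proper monomorphism, and
so $H_\alpha\neq H_{\alpha+1}$. If this happened for all $\alpha<\theta^+$, then
$H_{\theta^+}$ would have at least $\theta^+$ elements. This proves (ii). For
(iii) let $\mathcal G$ consist of the free algebra $F$ on one generator, and
note that $|X+F|\leq\kappa$.
\end{proof}

\begin{theorem}\label{theorem:tower}
In a category satisfying Condition \ref{condition:main}, the tower of every
object terminates.
\end{theorem}
\begin{proof}
By Theorem \ref{theorem:bound} it suffices to find a term of the tower with
trivial center. For fixed $\alpha$ the kernels of the morphisms
$c_{\alpha,\beta}$ form an increasing chain of subobjects of $X_\alpha$. Since
$\C$ is well-powered, this chain is constant from some ordinal
$h(\alpha)>\alpha$ onwards. Let $\C$ be locally $\lambda$-presentable. Choose a
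strictly increasing sequence $(\nu_i)_{i<\lambda}$ of ordinals such that
$h(\alpha)<\nu_{i+1}$ whenever $\alpha<\nu_i$, and let $\nu$ be its supremum.

Let $G$ be $\lambda$-presentable, and let $g:G\to X_\nu$ factor through the
center, so that $c_{\nu,\nu+1}g=0$. Since $\nu$ has cofinality $\lambda$, we can
write $g=c_{\alpha,\nu}g'$ with $\alpha<\nu$. Then $c_{\alpha,\nu+1}g'=0$. But
$h(\alpha)<\nu$, so $c_{\alpha,\nu+1}$ and $c_{\alpha,\nu}$ have the same
kernel, and $g=0$. The $\lambda$-presentable objects form a strong generator,
and so the center of $X_\nu$ is zero.
\end{proof}

\begin{corollary}
An object of $\C$ is a subobject of a strong-complete object if and only if it
is a subobject of an object with trivial center.
\end{corollary}
\begin{proof}
A strong-complete object has trivial center. An object with trivial center
embeds in the last term of its tower by Proposition
\ref{proposition:centralizer} and Theorem \ref{theorem:bound}.
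\end{proof}

\section{Finite algebras}
We turn to the analogue of Wielandt's theorem. Theorem \ref{theorem:bound} shows
that it holds in every locally finite variety, and more precisely:

\begin{proposition}
Let $X$ be a finite algebra with trivial center in an action representable
semi-abelian variety. The tower of $X$ terminates at a finite algebra after
finitely many steps if and only if the algebras $X_n$, $n<\omega$, all lie in
one locally finite subvariety.
\end{proposition}
\begin{proof}
The condition is necessary because a finite algebra generates a locally finite
variety. Suppose it holds, and let $F$ be free on one generator. Every morphism
$X+F\to X_n$ factors through the reflection $A$ of $X+F$ in the subvariety,
which is finite. By Theorem \ref{theorem:bound} (i) we have $|X_n|\leq n(A)$ for
all $n$.
\end{proof}

In general, finiteness of $X$ does not prevent the tower from being very tall.

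\begin{theorem}\label{theorem:tall}
For each infinite cardinal $\kappa$ there is an action representable
semi-abelian variety with $\kappa$ operations, containing a four-element algebra
with trivial center whose tower has height $\kappa^+$.
\end{theorem}

The rest of the section is devoted to the proof. We work over the field $\F$
with two elements, although we keep the usual signs. Let $I$ be a set of
cardinality $\kappa$ with a chosen element $t_0$. Let $T$ be the free
commutative semigroup on $I$, written additively; note that $T$ has no zero. Let
$\Omega$ be the set of subsets of $T\cup\{0\}$, on which $T$ acts by
\[
t\cdot w=\{s\in T\cup\{0\}\mid s+t\in w\}.
\]
For $s\in T\cup\{0\}$ define $\chi_s:\Omega\to\F$ by $\chi_s(w)=1$ if and only
if $s\in w$. Let $R$ be the unital algebra of functions generated by the
$\chi_s$, so that $|R|=\kappa$. For $r\in R$ we write $r\circ t$ for the
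function $w\mapsto r(t\cdot w)$. It lies in $R$, since
$\chi_s\circ t=\chi_{s+t}$.

An algebra of our variety $\V$ is a vector space $X$ together with:
\begin{enumerate}[(i)]
\item pairwise orthogonal idempotent linear operators $p_t$, for $t\in T$, and
$p_\bullet$, whose images we denote by $X^t$ and $X^\bullet$;
\item an $R$-module structure on $X^\bullet$;
\item a Lie bracket on $\gr X=\bigl(\bigoplus_tX^t\bigr)\oplus X^\bullet$ such
that $[X^t,X^u]\subseteq X^{t+u}$, $[X^t,X^\bullet]\subseteq X^\bullet$,
$[X^\bullet,X^\bullet]=0$, and
\[
r[x,m]=[x,(r\circ t)m]\qquad(r\in R,\ x\in X^t,\ m\in X^\bullet).
\]
\end{enumerate}
We do not require that $\gr X=X$. Besides the vector space operations and the
idempotents, the operations are $x\mapsto rp_\bullet x$,
$(x,y)\mapsto[p_tx,p_uy]$ and $(x,y)\mapsto[p_tx,p_\bullet y]$, and the axioms
are equations between these. So $\V$ is a variety with $\kappa$ operations. It
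is pointed and has a group operation, and hence is semi-abelian.

For $X$ in $\V$, let $D^t$ be the space of derivations $d$ of $\gr X$ such that
\begin{equation}\label{equation:Dt}
d(X^u)\subseteq X^{t+u},\qquad d(X^\bullet)\subseteq X^\bullet,\qquad
r\,d(m)=d((r\circ t)m)
\end{equation}
for all $u\in T$, $r\in R$ and $m\in X^\bullet$. Let $D^\bullet$ be the space of
linear maps $\delta:R\to\Der(\gr X)$, $r\mapsto\delta_r$, such that
\begin{equation}\label{equation:Dbullet}
\delta_r(\gr X)\subseteq X^\bullet,\qquad\delta_r(X^\bullet)=0,\qquad
r'\delta_r(x)=\delta_{(r'\circ u)r}(x)
\end{equation}
for all $r,r'\in R$, $u\in T$ and $x\in X^u$.

\begin{lemma}\label{lemma:V}
The variety $\V$ is action representable, with
$[X]=\bigl(\prod_tD^t\bigr)\times D^\bullet$. On $\gr X$ the morphism $c_X$ is
given by $x\mapsto\ad x$ for $x\in X^t$, and by $m\mapsto(r\mapsto\ad(rm))$ for
$m\in X^\bullet$.
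\end{lemma}
\begin{proof}
Take the projections of the product as idempotents, and put
$(r'\delta)_r=\delta_{r'r}$. The bracket $D^t\times D^u\to D^{t+u}$ is the
commutator of derivations, the bracket on $D^\bullet$ is zero, and for
$d\in D^t$ we put $[d,\delta]_r=[d,\delta_{r\circ t}]$. This last element lies
in $D^\bullet$, since for $x\in X^u$ equations \eqref{equation:Dt} and
\eqref{equation:Dbullet} give
\[
r'[d,\delta_{r\circ t}](x)=[d,\delta_{(r'\circ(t+u))(r\circ t)}](x)
=[d,\delta]_{(r'\circ u)r}(x).
\]
The identity $r[d,\delta]=[d,(r\circ t)\delta]$ is immediate, and the Jacobi
identity follows from the one for derivations. So $[X]$ is an algebra of $\V$.

A split extension of $B$ with kernel $X$ is the direct sum $X\oplus B$ as far as
the structure in (i) and (ii) is concerned, and its Lie algebra is a semi-direct
product of $\gr X$ and $\gr B$. An action therefore amounts to a homomorphism of
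Lie algebras $\rho:\gr B\to\Der(\gr X)$ such that $\rho(B^t)\subseteq D^t$, and
such that $r\mapsto\rho(rm)$ lies in $D^\bullet$ for each $m\in B^\bullet$.
These assignments define a morphism $\gr B\to\gr[X]$. Conversely, each such
morphism arises from a unique $\rho$, which is recovered by composing with
$d\mapsto d$ and $\delta\mapsto\delta_1$. Finally, since $[X]$ is the product of
its components, each morphism $\gr B\to\gr[X]$ extends uniquely to a morphism
$B\to[X]$. These bijections are natural in $B$, and the conjugation action
corresponds to $\rho=\ad$.
\end{proof}

Let $R^*$ be the linear dual of $R$, with the operations
\[
(r'\mu)(r)=\mu(r'r),\qquad(t_*\mu)(r)=\mu(r\circ t).
\]
The operators $t_*$ commute with each other, and
\begin{equation}\label{equation:push}
r\,t_*\mu=t_*((r\circ t)\mu),\qquad(t_*\mu)(1)=\mu(1).
\end{equation}
For $w\in\Omega$ let $\varepsilon_w\in R^*$ be evaluation at $w$. Then
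$r\varepsilon_w=r(w)\varepsilon_w$ and $t_*\varepsilon_w=\varepsilon_{t\cdot w}$.
We write $\varepsilon$ for $\varepsilon_\emptyset$, which is fixed by every
$t_*$.

Put $T_0=\{t_0\}$, and $T_\alpha=T$ for $\alpha\geq1$. Define
$M_0=\F\varepsilon$,
\[
M_{\alpha+1}=\{\mu\in R^*\mid t_*(r\mu)\in M_\alpha\text{ for all }
t\in T_\alpha\text{ and }r\in R\},
\]
and take unions at limit ordinals. By \eqref{equation:push} and induction, the
$M_\alpha$ form an increasing chain of $R$-submodules closed under every $t_*$.
Let $L_\alpha=\gr L_\alpha$ be the algebra of $\V$ with $L_\alpha^t=\F x_t$ for
$t\in T_\alpha$, with $L_\alpha^t=0$ for all other $t$, and with
\[
L_\alpha^\bullet=M_\alpha,\qquad[x_t,x_u]=0,\qquad[x_t,\mu]=t_*\mu.
\]
The algebra of Theorem \ref{theorem:tall} is
$X=L_0=\F x_{t_0}\oplus\F\varepsilon$.

\begin{lemma}\label{lemma:step}
For each $\alpha$, the adjoint action of $L_{\alpha+1}$ on its ideal $L_\alpha$
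induces an isomorphism $L_{\alpha+1}\to\gr[L_\alpha]$.
\end{lemma}
\begin{proof}
The morphism sends $x_u$ to $\ad x_u$, and sends $\mu$ to the element $\delta$
with $\delta_r(x_t)=-t_*(r\mu)$. It is injective, because
$[x_u,\varepsilon]=\varepsilon$ and $\delta_r(x_{t_0})(1)=-\mu(r)$.

Let $\delta\in D^\bullet$. Applying $\delta_r$ to $[x_t,x_u]=0$ gives
$t_*\delta_r(x_u)=u_*\delta_r(x_t)$. Evaluating at $1$ shows that
$\mu(r)=-\delta_r(x_t)(1)$ does not depend on $t\in T_\alpha$. By
\eqref{equation:Dbullet},
\[
\delta_r(x_t)(r')=(r'\delta_r(x_t))(1)=-\mu((r'\circ t)r)=-t_*(r\mu)(r').
\]
Hence $t_*(r\mu)=-\delta_r(x_t)\in M_\alpha$. So $\mu\in M_{\alpha+1}$, and
$\delta$ is its image.

Let $d\in D^u$. By \eqref{equation:Dt} we have
$r\,d(\varepsilon)=r(\emptyset)d(\varepsilon)$ for all $r$, and evaluating at
$1$ shows that $d(\varepsilon)\in\F\varepsilon$. After subtracting a multiple of
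$\ad x_u$ we may assume that $d(\varepsilon)=0$, and we must show that $d=0$.
For $t\in T_\alpha$ write $d(x_t)=a_tx_{t+u}$, where $a_t=0$ if $\alpha=0$.
Applying $d$ to $[x_t,\varepsilon]=\varepsilon$ gives $a_t=0$. Hence $d$
commutes with $(t_0)_*$ on $M_\alpha$. We now show by induction on
$\beta\leq\alpha$ that $d$ vanishes on $M_\beta$. Only the successor step needs
proof. For $\mu\in M_{\beta+1}$ and $r\in R$, the element
$\mu'=(t_0)_*((r\circ u)\mu)$ lies in $M_\beta$, and by \eqref{equation:Dt} and
\eqref{equation:push},
\[
d(\mu)(r)=d((r\circ u)\mu)(1)=d(\mu')(1)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:rank}
We have $M_\gamma\neq M_{\gamma+1}$ for $1\leq\gamma<\kappa^+$, and
$M_{\kappa^+}=M_{\kappa^++1}$.
\end{lemma}
\begin{proof}
If $\mu\in M_{\kappa^++1}$, then the at most $\kappa$ elements $t_*(r\mu)$ lie
in a single $M_\alpha$ with $\alpha<\kappa^+$. So $\mu\in M_{\alpha+1}$, which
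proves the second claim.

Fix $\gamma$ with $1\leq\gamma<\kappa^+$. Consider the set of finite strictly
decreasing sequences of ordinals $\leq\gamma$, ordered by extension. It has at
most $\kappa$ elements, so we may identify it with a subset of $I$, in such a
way that the empty sequence is $t_0$. Every chain in it is finite. For a chain
$C$ let $w_C\in\Omega$ be the set of all sums $\sum_{a\in E}a$, where $E$ is
disjoint from $C$ and $C\cup E$ is a chain. If $t$ is such a sum with $E$
non-empty, then $t\cdot w_C=w_{C\cup E}$. For all other $t\in T$ we have
$t\cdot w_C=\emptyset$. Write $\varepsilon_C$ for $\varepsilon_{w_C}$.

Suppose that $M_\gamma=M_{\gamma+1}$. If $\varepsilon_C\notin M_\gamma$, then
$t_*\varepsilon_C\notin M_\gamma$ for some $t$. Since $\varepsilon\in M_\gamma$,
there is then a chain $C'$ properly containing $C$ with
$\varepsilon_{C'}\notin M_\gamma$. Repeating this would produce an infinite
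chain. Hence $\varepsilon_C\in M_\gamma$ for every chain $C$.

On the other hand, let $C$ be a non-empty chain not containing $t_0$, whose
longest member ends in $\beta$. We claim that if $\varepsilon_C\in M_\alpha$
with $\alpha\geq1$, then $\beta<\alpha$. We use induction on $\alpha$. The case
$\alpha=1$ does not occur: $(t_0)_*\varepsilon_C=\varepsilon_{C\cup\{t_0\}}$
takes the value $1$ at $\chi_0$, and so is not in $\F\varepsilon$. The limit
case is clear. Suppose $\varepsilon_C\in M_{\alpha+1}$ with $\alpha\geq1$. For
$\beta'<\beta$, let $a$ be the longest member of $C$ followed by $\beta'$. Then
$\varepsilon_{C\cup\{a\}}=a_*\varepsilon_C\in M_\alpha$, and so $\beta'<\alpha$.
Hence $\beta<\alpha+1$, proving the claim.

Applying the claim to the chain whose only member is the sequence $(\gamma)$
gives $\gamma<\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:tall}]
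By Lemma \ref{lemma:V}, the algebra $[Y]$ depends only on $\gr Y$. By Lemma
\ref{lemma:step} and induction, the tower of $X=L_0$ is therefore given for
$\alpha\geq1$ by
\[
X_\alpha=\Bigl(\prod_{t\in T}\F x_t\Bigr)\times M_\alpha,
\]
and all its morphisms, including $X\to X_1$, are the inclusions. In particular
$c_X$ is injective and not surjective, so $X$ has trivial center and is not
strong-complete. For $\alpha\geq1$ the algebra $X_\alpha$ is strong-complete if
and only if $M_\alpha=M_{\alpha+1}$. By Lemma \ref{lemma:rank} this first
happens at $\alpha=\kappa^+$.
\end{proof}

\begin{remark}
Our methods do not give a common proof of the finiteness theorems of Wielandt
and Schenkman, and Theorem \ref{theorem:tall} shows that such a proof must use
more than action representability. We do not know whether a finite algebra with
trivial center has a tower of finite height when the variety has only finitely
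many operations. Nor do we know whether the assumption on filtered colimits can
be removed from Theorem \ref{theorem:tower}; it is not needed for Theorem
\ref{theorem:normalizers}.
\end{remark}

\end{document}
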